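\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\R}{\mathcal{R}}
\newcommand{\nm}[1]{\langle #1\rangle}

\begin{document}
\title{Diophantine approximation with one and two primes in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the number of primes of $\F[t]$ in a very sparse Bohr set. It implies that, when $q\ge q_0(\epsilon)$, the inequality $\|\alpha P-\beta\|<|P|^{-1+\epsilon}$ has infinitely many prime solutions for every irrational $\alpha$ and every $\beta$. The exponent $1$ is best possible and replaces the exponent $1/3$ given by the Riemann hypothesis. As an application we solve the binary inequality $|\alpha P_1-P_2-\beta|<|P_1|^{-1/4+\epsilon}$ in primes, for every monic irrational $\alpha$, when $q$ is a large power of an odd prime.
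\end{abstract}
\maketitle

\section{Introduction}
Let $\F$ be a finite field of characteristic $p$, and let $A=\F[t]$ and $K=\F((1/t))$. For $x\in K$ we put
\begin{align}
|x|=q^{\deg x},\qquad \|x\|=\min_{r\in A}|x-r|.
\end{align}
We call $x$ irrational if $x\notin\F(t)$, and monic if its leading coefficient is $1$. A prime is a monic irreducible polynomial. Our subject is the inequality
\begin{align}\label{one}
\|\alpha P-\beta\|<|P|^{-\theta},
\end{align}
where $\alpha$ is irrational, $\beta\in K$ and $P$ is a prime. We ask for which $\theta$ it always has infinitely many solutions. No $\theta>1$ has this property, as a badly approximable $\alpha$ shows, and one expects that every $\theta<1$ has it.

The question was first studied for the rational primes. Vinogradov \cite{Vin} obtained $\theta<\frac15$, and in 1977 Vaughan \cite{Vau} obtained $\theta<\frac14$. Sieve methods led Harman \cite{Har1,Har2} to $\frac3{10}$ and $\frac7{22}$, and Jia \cite{Jia} to $\frac9{28}$. For $\beta=0$, Heath-Brown and Jia \cite{HJ} reached $\frac{16}{49}$ with the help of Kloosterman sums, and in 2009 Matom\"aki \cite{Mat} reached $\frac13$. This is also what the generalized Riemann hypothesis gives; see \cite{LS} for conditional results with general $\beta$. The exponent $\frac13$ has been passed for products of two primes by Irving \cite{Irv}, and for smooth numbers by Nath and Rahaman \cite{NR}.

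In $\F[t]$ the Riemann hypothesis is a theorem, and Baier and Molla \cite{BM} proved that \eqref{one} has infinitely many solutions for $\theta<\frac13$ and $\beta=0$. To our knowledge this is the best exponent in the literature. We show that any fixed $\theta<1$ is allowed once $q$ is large, and we treat simultaneous approximation at the same time. For vectors, $|\cdot|$ and $\|\cdot\|$ denote the maximum over the coordinates.

\medskip\noindent
{\bf Definition} [Admissibility].
Let $\alpha\in K^s$ and $0<\epsilon<1$. A pair of integers $N\ge1$, $h\ge0$ is $\epsilon$-admissible for $\alpha$ if
\begin{align}\label{adm}
\|k\cdot\alpha\|\ge q^{-(1-\epsilon)N}\quad\text{for all }k\in A^s\text{ with }0<|k|\le q^{h+\epsilon N}.
\end{align}

We also need the uniform exponent $\widehat\omega(\alpha)$. It is the supremum of those $w$ such that, for every large integer $H$, some $k\in A^s$ satisfies $0<|k|<q^H$ and $\|k\cdot\alpha\|<q^{-wH}$. Dirichlet's theorem gives $\widehat\omega(\alpha)\ge s$, and equality holds for almost all $\alpha$.

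\begin{theorem}\label{thm1}
Let $0<\epsilon<1$. There is a number $q_0(\epsilon)$ such that the following holds for every prime power $q\ge q_0(\epsilon)$. If $\alpha,\beta\in K^s$ and $(N,h)$ is $\epsilon$-admissible for $\alpha$, then
\begin{align}\label{asy1}
\#\big\{P:\deg P=N,\ \|P\alpha-\beta\|<q^{-h}\big\}=\frac{q^{N-sh}}{N}\big(1+O(q^{-\delta N})\big),
\end{align}
where $\delta>0$ and the implied constant depend only on $q$ and $\epsilon$. Moreover:
\begin{description}
\item[(A)] For every irrational $\alpha\in K$ and every $\beta\in K$, infinitely many primes $P$ satisfy
\[
\|\alpha P-\beta\|<|P|^{-1+\epsilon}.
\]
\item[(B)] For every $\alpha\in K^s$ with $\widehat\omega(\alpha)<\infty$ and every $\beta\in K^s$, infinitely many primes $P$ satisfy
\[
\|P\alpha-\beta\|<|P|^{-1/\widehat\omega(\alpha)+\epsilon}.
\]
\end{description}
\end{theorem}

\noindent
{\bf Remark.} The exponent in (B) is sharp for each $\alpha$. For almost all $\beta$, no exponent larger than $1/\widehat\omega(\alpha)$ is possible even when $P$ runs over all polynomials. This is due to Bugeaud and Laurent \cite{BL} for real numbers and to Bugeaud and Zhang \cite{BZ} for $K$.

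\medskip
A harder question arises if the polynomial nearest to $\alpha P-\beta$ is required to be prime as well. This is a binary problem, like those of Goldbach and of twin primes. Over the integers there are results for almost all $\alpha$, by Srinivasan \cite{Sri} and Harman \cite{Har3}, and for most $\beta$, by Br\"udern, Cook and Perelli \cite{BCP}. We know of no result, in either setting, which gives $\liminf|\alpha P_1-P_2|=0$ for every positive (respectively monic) irrational $\alpha$. We prove this in $\F[t]$ with a power saving.

\begin{theorem}\label{thm2}
Let $p$ be an odd prime and $0<\epsilon<\frac14$. There is a number $q_1(p,\epsilon)$ such that the following holds for every power $q\ge q_1(p,\epsilon)$ of $p$. Let $\alpha\in K$ be monic of degree $a$. Suppose that $(N,h)$ is $\epsilon$-admissible for $\alpha$, that $N>|a|$, that $h\le(\frac14-\epsilon)N$ and that $|\beta|<q^{N+a}$. Then
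\begin{align}\label{asy2}
\#\big\{(P_1,P_2):\deg P_1=N,\ &|\alpha P_1-P_2-\beta|<q^{-h}\big\}\notag\\
&=\frac{q^{N-h}}{N(N+a)}\big(1+O(q^{-\delta N})\big),
\end{align}
where $\delta>0$ and the implied constant depend only on $q$, $\epsilon$ and $a$. Moreover, for every monic irrational $\alpha$ and every $\beta\in K$, infinitely many pairs of primes satisfy
\begin{align}\label{two}
|\alpha P_1-P_2-\beta|<|P_1|^{-1/4+\epsilon}.
\end{align}
\end{theorem}

\noindent
{\bf Remark.}
\begin{itemize}
\item With $\beta=0$ we get $|\alpha-P_2/P_1|<|P_1|^{-5/4+\epsilon}$ infinitely often. It is necessary that $\alpha$ be monic, since a quotient of primes is monic.
\item In both theorems the lower bound for $q$ depends on $\epsilon$. We do not obtain all $\theta<1$ in one fixed field, and we obtain nothing for small $q$ or for the integers. We do not claim that $\frac14$ is the true exponent in \eqref{two}.
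\end{itemize}

We use two deep results without reproving them. The first is Sawin's theorem \cite{Saw} that the primes have level of distribution close to $1$ in progressions to squarefree moduli. The second is the estimate of Sawin and Shusterman \cite{SS} for correlations of the M\"obius function.

The usual approach to \eqref{one} works modulo the denominator of a convergent of $\alpha$. Sawin's theorem does not apply to this modulus, which need not be squarefree. We use the fact that a Bohr set is a union of progressions in many different ways, and we construct a squarefree modulus adapted to it. The construction applies to any subspace of polynomials with a property that we call thickness. In particular it survives when the nearest polynomial is required to be divisible by a large $d$. This gives the main term in Theorem \ref{thm2}. The rest of that proof follows the plan of the twin prime theorem in \cite{SS}; compare also Murty and Vatwani \cite{MV}.

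\section{Notation and known results}
We write $A_{<N}$ for the space of polynomials of degree less than $N$, including $0$. Divisors are always monic. The letter $\delta$ denotes a small positive constant, which may change from one occurrence to the next. The field $\F$ is fixed, and $o(N)$ refers to $N\to\infty$. In all proofs we may suppose that $N$ is large.

The functions $\mu$, $\phi$ and $\tau$ have their usual meanings, $\Lambda(P^j)=\deg P$, and $\nu(f)$ is the number of primes dividing $f$. For $f\ne0$ of degree $O(N)$ we have
\begin{align}\label{div}
\nu(f)\ll N/\log N,\qquad \tau(f)\le q^{o(N)}.
\end{align}
For monic $f$,
\begin{align}\label{Lam}
\Lambda(f)=-\sum_{d\mid f}\mu(d)\deg d .
\end{align}
The sum of $\mu(d)$ over monic $d$ of degree $j$ is $-q$ for $j=1$ and is $0$ for $j\ge2$. Hence
\begin{align}\label{mob}
-\sum_{\deg d\le D}\frac{\mu(d)\deg d}{|d|}=1\qquad(D\ge1).
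\end{align}

Let $\alpha\in K$ be irrational and let $H$ be the degree of the denominator of one of its convergents. The best approximation property of continued fractions gives
\begin{align}\label{cf}
\|k\alpha\|\ge q^{-H}\qquad(k\in A,\ 0<|k|<q^H).
\end{align}
There are arbitrarily large such $H$, and so $\widehat\omega(\alpha)=1$.

\begin{lemma}[Sawin \cite{Saw}]\label{sawin}
Let $0<\omega<1$ and let $q$ be sufficiently large in terms of $\omega$. There is $\delta>0$ such that, for every monic squarefree $g$ of degree $m\le\omega N$ and every $b$ coprime to $g$,
\[
\sum_{\substack{f\text{ monic},\ \deg f=N\\ f\equiv b\ (\mathrm{mod}\ g)}}\Lambda(f)=\frac{q^N}{\phi(g)}+O_{q,\omega}\big(q^{(1-\delta)(N-m)}\big).
\]
\end{lemma}

\begin{lemma}[Sawin and Shusterman {\cite[Theorem 4.5]{SS}}]\label{chowla}
Let $p$ be odd, let $\eta>0$, and let $q$ be a power of $p$ which is sufficiently large in terms of $p$ and $\eta$. There is $\delta>0$ with the following property. Let $k\in\{1,2\}$, and for $1\le i\le k$ let $a_i,M_i$ be monic polynomials of degree at most $\ell/\eta$ with $\deg a_i\ne\ell+\deg M_i$. If the fractions $a_i/M_i$ are distinct, then
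\[
\sum_{u\text{ monic},\ \deg u=\ell}\ \prod_{i=1}^k\mu(a_i+uM_i)\ll_{q,\eta}q^{(1-\delta)\ell}.
\]
\end{lemma}

Given $\alpha\in K^s$, $N$ and $h$, we define an ultrametric norm on $K\times K^s$ by
\begin{align}\label{norm}
\nm{(x,y)}=\max\big(q^{-N}|x|,\ q^h|x\alpha-y|\big).
\end{align}
Its nonzero values are powers of $q$. For $\beta\in K^s$ the set
\begin{align}\label{R}
\R=\big\{(n,r)\in A\times A^s:\ n\text{ monic},\ \deg n=N,\ |n\alpha-r-\beta|<q^{-h}\big\}
\end{align}
consists of the points of $A^{s+1}$ at distance less than $1$ from $(t^N,t^N\alpha-\beta)$.

\begin{lemma}[Mahler \cite{Mah}]\label{mahler}
Let $s=1$ and let $\Gamma$ be an $A$-submodule of $A^2$ of finite index $I$. Then $\Gamma$ has a basis $v_1,v_2$ such that
\[
\nm{x_1v_1+x_2v_2}=\max(\lambda_1|x_1|,\lambda_2|x_2|)\qquad(x_1,x_2\in K),
\]
where $\lambda_1\le\lambda_2$ and $\lambda_1\lambda_2=Iq^{h-N}$.
\end{lemma}

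We call $\lambda_1,\lambda_2$ the minima of $\Gamma$. It follows from the lemma that the largest distance from a point of $K^2$ to $\Gamma$ is $\lambda_2/q$, and that
\begin{align}\label{count}
\#\{v\in\Gamma:\nm v<\rho\}=\max(1,\rho/\lambda_1)\max(1,\rho/\lambda_2)
\end{align}
when $\rho$ is a power of $q$.

\section{A proposition and the deduction of Theorem \ref{thm1}}
Let $1\le L\le N$. We say that an $\F$-subspace $S$ of $A_{<N}$ is $L$-thick if there is a set $V\subset A$ such that
\begin{itemize}
\item the elements of $V$ have greatest common divisor $1$;
\item the largest degree of an element of $V$ is exactly $N-L$;
\item $uf\in S$ whenever $f\in V$ and $u\in A_{<L}$.
\end{itemize}
The next proposition, which is proved in Section \ref{sec4}, says that the primes are equidistributed among the cosets of a thick subspace.

\begin{proposition}\label{pro}
Let $0<\kappa\le\frac12$ and let $q$ be sufficiently large in terms of $\kappa$. Suppose that $S\subset A_{<N}$ is $L$-thick with $L\ge\kappa N$, and that $f_0$ is monic of degree $N$. Let $\varpi$ be either $\Lambda$ or $N$ times the indicator function of the primes. Then
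\begin{align}
\sum_{f\in f_0+S}\varpi(f)=\#S\,\big(1+O(q^{-\delta N})\big),
\end{align}
where $\delta>0$ and the implied constant depend only on $q$ and $\kappa$.
\end{proposition}

\noindent
{\bf Remark.} Take $V=\{1,t^{N-L}\}$ with $L=\lceil\kappa N\rceil$. For large $N$ we obtain primes of degree $N$ in which the coefficients of $t^j$, $L\le j<N-L$, are prescribed arbitrarily. This holds in any characteristic, for large $q$. Garefalakis \cite{Gar} obtained about $N/3$ consecutive zero coefficients, without requiring $q$ to be large.

\medskip
We shall apply the proposition in the following form.

\begin{lemma}\label{lattice}
Let $\kappa$, $q$ and $\varpi$ be as in Proposition \ref{pro}, and let $h\ge0$ and $\kappa N\le L\le N$. Let $\Gamma$ be an $A$-submodule of $A^{s+1}$ of finite index $I$ which contains $(1,0,\dots,0)$. Suppose that every point of $K^{s+1}$ is at distance less than $q^{-L}$ from $\Gamma$. Then
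\[
\#(\R\cap\Gamma)=\frac{q^{N-sh}}I,\qquad
\sum_{(n,r)\in\R\cap\Gamma}\varpi(n)=\frac{q^{N-sh}}I\big(1+O(q^{-\delta N})\big).
\]
\end{lemma}

\begin{proof}
Let $B=\{v\in K^{s+1}:\nm v<1\}$. This is a group, and $\Gamma+B=K^{s+1}$. Hence $\R\cap\Gamma$ is nonempty and is a coset of $\Gamma\cap B$. Normalize Haar measure on $K$ so that $\{|x|<1\}$ has measure $1$. Then $B$ has measure $q^{N-sh}$ and $K^{s+1}/\Gamma$ has measure $I$. Since $B$ maps onto this quotient with kernel $\Gamma\cap B$, we have $\#(\Gamma\cap B)=q^{N-sh}/I$.

As $h\ge0$, the first coordinate is injective on $\Gamma\cap B$. Let $S\subset A_{<N}$ be its image. By the proposition it is enough to show that $S$ is $L$-thick. Let $V$ be the set of first coordinates of
\[
\Gamma_0=\{v\in\Gamma:\nm v\le q^{-L}\}.
\]
Clearly $uf\in S$ for $f\in V$ and $u\in A_{<L}$, and the elements of $V$ have degree at most $N-L$. A point of $\Gamma$ at distance less than $q^{-L}$ from $(t^{N-L},t^{N-L}\alpha)$ lies in $\Gamma_0$, and its first coordinate has degree exactly $N-L$.

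Finally, let $v\in\Gamma\setminus\Gamma_0$, and choose $v'\in\Gamma$ with $\nm{t^{-1}v-v'}<q^{-L}$. Then $v-tv'\in\Gamma_0$ and $\nm{v'}=\nm v/q$. By induction on the norm, $\Gamma_0$ generates $\Gamma$ as an $A$-module. Since $(1,0,\dots,0)\in\Gamma$, the set $V$ generates the unit ideal.
\end{proof}

The hypothesis of this lemma is supplied by a standard duality argument.

\begin{lemma}\label{dual}
If $(N,h)$ is $\epsilon$-admissible for $\alpha$ and $L=\lfloor\epsilon N\rfloor$, then every point of $K^{s+1}$ is at distance less than $q^{-L}$ from $A^{s+1}$.
\end{lemma}

\begin{proof}
Consider the linear map which sends $n\in A_{<N-L}$ to the coefficients of $t^{-1},\dots,t^{-h-L}$ in $n\alpha_1,\dots,n\alpha_s$. A nontrivial linear combination of these coefficients is the coefficient of $t^{-1}$ in $n\,(k\cdot\alpha)$, for some $k\in A^s$ with $0<|k|<q^{h+L}$. If it vanished for all $n\in A_{<N-L}$, we would have
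\[
\|k\cdot\alpha\|<q^{-(N-L)}\le q^{-(1-\epsilon)N},
\]
contrary to \eqref{adm}. So the map is onto. In other words, for every $\gamma\in K^s$ there is $n'\in A_{<N-L}$ with $\|n'\alpha-\gamma\|<q^{-h-L}$.

Given $(x,y)\in K\times K^s$, let $x_0$ be the polynomial part of $x$, and take $\gamma=(x-x_0)\alpha-y$ and $n=x_0+n'$. Then $|n-x|<q^{N-L}$, and some $r\in A^s$ satisfies $|(n-x)\alpha-(r-y)|<q^{-h-L}$.
\end{proof}

We now prove Theorem \ref{thm1}. Formula \eqref{asy1} follows from Lemmas \ref{dual} and \ref{lattice} with $\Gamma=A^{s+1}$ and $\kappa=\epsilon/2$.

For (B) we may assume that $1/\widehat\omega(\alpha)>\epsilon$, since otherwise there is nothing to prove. Put $\epsilon'=\epsilon/3$, and enlarge $q_0(\epsilon)$ so that \eqref{asy1} holds with $\epsilon'$. Choose $w>\widehat\omega(\alpha)\ge1$ with $1/w>1/\widehat\omega(\alpha)-\epsilon/4$. There are arbitrarily large $H$ such that $\|k\cdot\alpha\|\ge q^{-wH}$ whenever $0<|k|<q^H$. For such $H$ we set
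\[
N=\Big\lceil\frac{wH}{1-\epsilon'}\Big\rceil,\qquad h=\lfloor H-1-\epsilon'N\rfloor .
\]
When $H$ is large,
\[
h\ge\Big(\frac1w-2\epsilon'\Big)N-3\ge\Big(\frac1{\widehat\omega(\alpha)}-\epsilon\Big)N>0,
\]
and $(N,h)$ is $\epsilon'$-admissible. Thus \eqref{asy1} provides a prime of degree $N$ with the required property. Part (A) is the case $s=1$, by \eqref{cf}. \qed

\section{The proof of the proposition}\label{sec4}
We first find a squarefree polynomial all of whose multiples in $A_{<N}$ belong to $S$. This part of the argument is valid for every $q$. It uses the device of varying a polynomial by $p$-th powers, which leaves its derivative under control. The device goes back to Poonen \cite{Poo}, and it is applied to polynomials with large coefficients in \cite{CE} and \cite{SS}.

\subsection{A squarefree modulus}
\begin{lemma}\label{sieve}
Let $N$ be large in terms of $q$. Suppose that $F\ne0$ has degree at most $2N$ and that $\gcd(b_0,b_1,\dots,b_k,F)=1$. Then there are $u_1,\dots,u_k\in A$ of degree at most $3N/\sqrt{\log N}$ such that
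\[
b_0+u_1^pb_1+\dots+u_k^pb_k
\]
is coprime to $F$.
\end{lemma}

\begin{proof}
Let $P\mid F$. If $P$ divides all of $b_1,\dots,b_k$, then $P\nmid b_0$ and $P$ never divides the sum. Otherwise $P\nmid b_j$ for some $j\ge1$. The map $x\mapsto x^p$ is a bijection of $A/P$. So, when the other variables are fixed, $P$ divides the sum for exactly one class of $u_j$ modulo $P$.

Let $z$ be the largest integer with $q^z\le N/\sqrt{\log N}$, and let $E$ be the product of the primes $P\mid F$ with $\deg P\le z$. Then $\deg E\le q+\dots+q^z\le2q^z$. By the Chinese remainder theorem there are $u_j^0\in A_{<\deg E}$ for which the sum is coprime to $E$. We take
\[
u_j=u_j^0+Ew_j,\qquad w_j\in A_{<z+1},
\]
so that $\deg u_j\le 2q^z+z\le 3N/\sqrt{\log N}$. If $\deg P>z$, the $q^{z+1}$ values of each $u_j$ are distinct modulo $P$. Hence such a prime factor of $F$ divides the sum for a proportion at most $q^{-z-1}$ of the choices. There are at most $2N/z$ of these primes, and
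\[
\frac{2N}{z}q^{-z-1}\le\frac{2\sqrt{\log N}}{z}<1
\]
for large $N$. Some choice therefore avoids all of them.
\end{proof}

\begin{lemma}\label{modulus}
Let $S\subset A_{<N}$ be $L$-thick with $L\ge\kappa N$, and let $N$ be large in terms of $q$ and $\kappa$. There is a monic squarefree $g$, of degree $m$, such that
\begin{align}\label{m}
\kappa N/2\le N-m<\kappa N/2+p\qquad\text{and}\qquad gA_{<N-m}\subset S.
\end{align}
Moreover, there is a nonzero $f_1$ coprime to $g$ with $f_1A_{<L}\subset S$.
\end{lemma}

\begin{proof}
Let $V$ be as in the definition of thickness and choose $f_1\in V$ of degree $N-L$. Apply Lemma \ref{sieve} with $F=f_1$, with $b_0=0$, and with $b_1,\dots,b_k$ the elements of $V$. We obtain a polynomial $f_2$, coprime to $f_1$, which is a combination of elements of $V$ with coefficients of degree $o(N)$.

Choose $c\in\{0,1\}$ so that
\[
W=f_1f_2'-f_1'f_2+cf_1^2\ne0,
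\]
and note that $\deg W\le2N$. Let $\ell$ be the multiple of $p$ with $\kappa N/2\le L-\ell<\kappa N/2+p$. Then $\ell>\kappa N/2-p$. For $u\in A$ we put
\[
g=f_2+(t^\ell+ct+u^p)f_1 .
\]
The factor in parentheses has derivative $c$, and so
\begin{align}\label{wr}
f_1g'-f_1'g=W
\end{align}
for every $u$. Since $f_2+(t^\ell+ct)f_1$ is coprime to $f_1$, Lemma \ref{sieve} with $k=1$ and $F=W$ gives $u$ of degree $o(N)$ with $(g,W)=1$. If $P^2\mid g$, then $P$ divides $g$ and $g'$, and hence $W$ by \eqref{wr}. This is impossible, so $g$ is squarefree. It is coprime to $f_1$ because $f_2$ is.

The leading term of $g$ is that of $t^\ell f_1$, so $m=\deg g=N-L+\ell$. Also $g$ is a combination of elements of $V$ with coefficients of degree at most $\ell$. If $\deg w<N-m=L-\ell$, then $wg$ is such a combination with coefficients in $A_{<L}$, and therefore lies in $S$. We finish by multiplying $g$ by a constant to make it monic.
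\end{proof}

\subsection{Summation over the progressions}
Let $g$ be given by Lemma \ref{modulus}. By \eqref{m}, the coset $f_0+S$ is a disjoint union of complete progressions
\[
\mathcal A(b)=\{f\text{ monic}:\deg f=N,\ f\equiv b\ (\mathrm{mod}\ g)\},
\]
each with $q^{N-m}$ elements. Also $N/2\le m\le(1-\kappa/2)N$.

These progressions are short, so the prime powers need some care. Suppose that $P^j\in\mathcal A(b)$ with $j\ge2$. Since $P$ is monic of degree $N/j\le m$, it is determined by $j$ and by its class modulo $g$. As $g$ is squarefree, the congruence $x^j\equiv b$ has at most $j^{\nu(g)}$ solutions modulo $g$. We use this bound and \eqref{div} for $j\le8/\kappa$, and the trivial bound $q^{N/j}$ for larger $j$. The proper prime powers then contribute
\[
\ll N^2q^{\kappa N/8}\ll q^{(N-m)/2}
\]
to the sum of $\Lambda$ over $\mathcal A(b)$. If $(b,g)\ne1$, then $\mathcal A(b)$ contains no prime. Thus Lemma \ref{sawin}, with $\omega=1-\kappa/2$, gives
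\[
\sum_{f\in\mathcal A(b)}\varpi(f)=1_{(b,g)=1}\frac{q^N}{\phi(g)}+O(q^{N-m-\delta N})
\]
for all $b$ and for both choices of $\varpi$. Adding these formulae, we get
\begin{align}\label{sum}
\sum_{f\in f_0+S}\varpi(f)=\frac{|g|}{\phi(g)}\,\#\{f\in f_0+S:(f,g)=1\}+O(q^{-\delta N}\#S).
\end{align}

To count the coprime elements we split $f_0+S$ in a second way, into cosets of $f_1A_{<L}$. Let $E\mid g$. Since $(f_1,E)=1$, each of these cosets contains $q^L/|E|+O(1)$ multiples of $E$. By M\"obius inversion,
\[
\#\{f\in f_0+S:(f,g)=1\}=\#S\,\Big(\frac{\phi(g)}{|g|}+O\big(\tau(g)q^{-L}\big)\Big).
\]
We insert this in \eqref{sum} and use $|g|/\phi(g)\le\tau(g)\le q^{o(N)}$. This completes the proof of Proposition \ref{pro}, and with it that of Theorem \ref{thm1}. \qed

\section{Application to approximation with two primes}
We now take $s=1$ and assume the hypotheses under which \eqref{asy2} is stated. We write $Y=q^{N-h}$. By Lemmas \ref{dual} and \ref{lattice} we have $\#\R=Y$. If $(n,r)\in\R$, then $r$ is monic of degree $N+a$. We shall show that
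\begin{align}\label{goal}
\Sigma:=\sum_{(n,r)\in\R}\Lambda(n)\Lambda(r)=Y\big(1+O(q^{-\delta N})\big).
\end{align}

Call a vector $v\in A^2$ short if $0<\nm v\le q^{-\epsilon N/3}$. The exceptional terms in our argument will all be attached to short vectors.

\begin{lemma}\label{short}
If $(n,r)$ is short, then $n$ and $r$ are nonzero, they have the same leading coefficient, and $\deg r=\deg n+a<N+a$. Moreover,
\begin{align}\label{shortsum}
\sum_{v\text{ short}}\frac1{\nm v}\ll NYq^{-\epsilon N/3}.
\end{align}
\end{lemma}

\begin{proof}
If $n=0$, then $\nm{(n,r)}\ge|r|\ge1$. So $n\ne0$, and for large $N$ we have $|\alpha n-r|<|\alpha|\le|\alpha n|$. Since $\alpha$ is monic, the first assertion follows.

Let $\lambda_1,\lambda_2$ be the minima of $A^2$. Lemma \ref{dual} gives $\lambda_2\le q^{-\lfloor\epsilon N\rfloor}$, and so $1/\lambda_1=Y\lambda_2\ll Yq^{-\epsilon N}$. By \eqref{count}, the number of vectors of norm $\rho\ge\lambda_1$ is $\ll\rho/\lambda_1+\rho^2Y$. We divide by $\rho$ and sum over the $O(N)$ powers of $q$ between $\lambda_1$ and $q^{-\epsilon N/3}$.
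\end{proof}

Let $D=\lfloor(1-\epsilon)N\rfloor-h$. We apply \eqref{Lam} to $\Lambda(r)$ and write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ contains the divisors $d$ with $\deg d\le D$ and $\Sigma_2$ contains the others.

\subsection{The main term}
Let $\Gamma_d=\{(n,r)\in A^2:d\mid r\}$. It has index $|d|$ and contains $(1,0)$. We have
\[
\Sigma_1=-\sum_{\deg d\le D}\mu(d)\,(\deg d)\,\Psi(d),\qquad \Psi(d)=\sum_{(n,r)\in\R\cap\Gamma_d}\Lambda(n).
\]
The minima of $\Gamma_d$ satisfy
\begin{align}\label{prod}
\lambda_1(d)\lambda_2(d)=|d|/Y\le q^{-\epsilon N}.
\end{align}
We call $d$ good if $\lambda_2(d)\le q^{-\epsilon N/4}$, and bad otherwise.

For good $d$, Lemma \ref{lattice} applies with $L=\lfloor\epsilon N/4\rfloor$ and $\kappa=\epsilon/5$. It gives
\begin{align}\label{good}
\Psi(d)=\frac Y{|d|}\big(1+O(q^{-\delta N})\big)
\end{align}
uniformly in $d$.

For bad $d$, \eqref{prod} shows that $\lambda_1(d)<q^{-3\epsilon N/4}$. The set $\R\cap\Gamma_d$ is empty or is a coset of $\{v\in\Gamma_d:\nm v<1\}$. So by \eqref{count} and \eqref{prod}, both $\#(\R\cap\Gamma_d)$ and $Y/|d|$ are at most $q^{\epsilon N/4}/\lambda_1(d)$. The first basis vector of $\Gamma_d$ is short. A given short vector $(n,r)$ belongs to $\Gamma_d$ for at most $\tau(r)\le q^{o(N)}$ values of $d$, because $r\ne0$. Hence \eqref{shortsum} gives
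\begin{align}\label{bad}
\sum_{d\text{ bad}}\Big(\Psi(d)+\frac Y{|d|}\Big)\le q^{\epsilon N/4+o(N)}\sum_{v\text{ short}}\frac1{\nm v}\le Yq^{-\epsilon N/12+o(N)}.
\end{align}
We have $\sum_{\deg d\le D}(\deg d)/|d|\le N^2$. Combining \eqref{good} and \eqref{bad} with \eqref{mob}, we conclude that
\begin{align}\label{S1}
\Sigma_1=Y\big(1+O(q^{-\delta N})\big).
\end{align}

\subsection{The remaining terms}
In $\Sigma_2$ we write $r=de$, so that
\begin{align}\label{e}
\deg e<N+a-D\le h+\epsilon N+O(1).
\end{align}
We also expand $\Lambda(n)$ by \eqref{Lam}, passing to the complementary divisor above degree $N/2$:
\[
\Lambda(n)=-\sum_{\substack{f\mid n\\ \deg f\le N/2}}\mu(f)\deg f-\sum_{\substack{f\mid n\\ \deg f<N/2}}\mu(n/f)(N-\deg f).
\]
The weight $\deg d=N+a-\deg e$ depends only on $e$. With $\Gamma_{e,f}=\{(n,r)\in A^2:f\mid n,\ e\mid r\}$ we therefore have
\begin{align}\label{S2}
\Sigma_2\ll N^2\sum_{e}\sum_{\deg f\le N/2}\big(|T_1(e,f)|+|T_2(e,f)|\big),
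\end{align}
where $e$ satisfies \eqref{e} and
\[
T_1(e,f)=\sum_{(n,r)\in\R\cap\Gamma_{e,f}}\mu\Big(\frac re\Big),\qquad
T_2(e,f)=\sum_{(n,r)\in\R\cap\Gamma_{e,f}}\mu\Big(\frac re\Big)\mu\Big(\frac nf\Big).
\]

Fix $e$ and $f$, and let $v_1=(n_1,r_1)$ be the first basis vector of $\Gamma_{e,f}$ in Lemma \ref{mahler}. Then
\[
\nm{v_1}^2\le\frac{|ef|}Y\ll q^{2h+\epsilon N-N/2}\le q^{-\epsilon N}.
\]
This is the step that limits us to $h\le(\frac14-\epsilon)N$. Thus $v_1$ is short, and by Lemma \ref{short} we may scale it so that $n_1$ and $r_1$ are both monic.

Put $\ell=\lfloor\epsilon N/4\rfloor$. Since $\nm{t^\ell v_1}<1$, the set $\R\cap\Gamma_{e,f}$ is a disjoint union of segments
\begin{align}\label{seg}
\{(n,r)+uv_1:u\in A_{<\ell}\},
\end{align}
each with $q^\ell$ points. We call a segment degenerate if it lies on the line $Kv_1$.

For a nondegenerate segment we set
\[
a_1=\frac{r-t^\ell r_1}e,\qquad M_1=\frac{r_1}e,\qquad a_2=\frac{n-t^\ell n_1}f,\qquad M_2=\frac{n_1}f .
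\]
We have $\ell+\deg n_1<N$ and $\ell+\deg r_1<N+a$. So these four polynomials are monic, and $\deg a_i>\ell+\deg M_i$. Their degrees are at most $5\ell/\epsilon$, and
\[
\frac{a_1}{M_1}-\frac{a_2}{M_2}=\frac r{r_1}-\frac n{n_1}\ne0 .
\]
As $u$ runs over the monic polynomials of degree $\ell$, the point
\[
\big(f(a_2+uM_2),\ e(a_1+uM_1)\big)
\]
runs over \eqref{seg}. By Lemma \ref{chowla} with $\eta=\epsilon/5$, the segment contributes $O(q^{\ell-\delta N})$ to each of $T_1$ and $T_2$. The total contribution of the nondegenerate segments to \eqref{S2} is therefore
\begin{align}\label{nondeg}
\ll N^2q^{-\delta N}\sum_{e,f}\#(\R\cap\Gamma_{e,f})\le N^2q^{-\delta N}\sum_{(n,r)\in\R}\tau(n)\tau(r)\le Yq^{-\delta N+o(N)}.
\end{align}

A point of a degenerate segment lies in $Av$, where $v=v_1/\gcd(n_1,r_1)$ is again short. For a short $v$, the set $Av$ contains at most $1/\nm v$ points of $\R$, because two points of $\R$ are at distance less than $1$. Each point of $\R$ occurs for at most $q^{o(N)}$ pairs $(e,f)$. By \eqref{shortsum}, the degenerate segments contribute at most
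\begin{align}\label{deg}
q^{o(N)}\sum_{v\text{ short}}\frac1{\nm v}\le Yq^{-\epsilon N/3+o(N)}.
\end{align}
From \eqref{nondeg} and \eqref{deg} we get $\Sigma_2\ll Yq^{-\delta N}$. Together with \eqref{S1}, this proves \eqref{goal}.

\subsection{Proof of Theorem \ref{thm2}}
In $\R$ each $n$ occurs with at most one $r$, and each $r$ occurs with $O(1)$ values of $n$. The terms of $\Sigma$ in which $n$ or $r$ is a proper prime power thus contribute $O(N^2q^{N/2})$. This is negligible, since $Y\ge q^{3N/4}$. Every other nonzero term equals $N(N+a)$, and so \eqref{asy2} follows from \eqref{goal}.

Now let $\alpha$ be monic and irrational, and let $\beta\in K$. Put $\epsilon'=\epsilon/2$, and enlarge $q_1(p,\epsilon)$ so that \eqref{asy2} holds with $\epsilon'$. For a large $H$ satisfying \eqref{cf} we take
\[
N=2H,\qquad h=\big\lfloor(\tfrac14-\epsilon')N\big\rfloor .
\]
Then $h+\epsilon'N<H\le(1-\epsilon')N$, so $(N,h)$ is $\epsilon'$-admissible. Also $|\beta|<q^{N+a}$ and $h\ge(\frac14-\epsilon)N$. By \eqref{asy2} there is a solution of \eqref{two} with $\deg P_1=N$. Since $H$ can be arbitrarily large, the theorem follows. \qed

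\end{document}
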